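# The sharp threshold for moderated drift in Aleksandrov estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved mixed-norm Aleksandrov estimates beyond the classical range of exponents for Itô processes whose drift is "moderated" with a small constant $m_b(d,\delta)$. We show that these estimates hold for every moderation constant $K<2$, in every dimension $d\ge2$ and for every ellipticity ratio, and that they fail at $K=2$. For time-independent integrands, the local estimate holds for every finite $K$ with exponent $d-c/(1+K)$, and the order $1/K$ is optimal. Finally, the exponents valid without drift are recovered as $K\to0$.

## 1. Introduction

### Setting

Fix $d\ge2$ and $\delta\in(0,1]$. Let $\mathbb S_\delta$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\delta,\delta^{-1}]$. A *process* is an $\mathbb R^d$-valued Itô process
$$x_t=\int_0^t\Sigma_s\,dw_s+\int_0^tb_s\,ds,\qquad a_t:=\tfrac12\Sigma_t\Sigma_t^*\in\mathbb S_\delta,$$
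with progressively measurable coefficients and $\int_0^t|b_s|\,ds<\infty$. Write
$$z_t=(t,x_t),\qquad V(s,t)=\int_s^t|b_u|\,du,\qquad E_\tau=E(\,\cdot\mid\mathcal F_\tau).$$
For a finite stopping time $\tau$, put
$$\tau^{r,y}=(\tau+r^2)\wedge\inf\{t\ge\tau:|x_t-x_\tau-y|\ge r\},\qquad \tau^r=\tau^{r,0}.$$

The class $\mathcal M(K,R_0)$ consists of the processes such that
$$E_\tau V(\tau,\tau^{r,y})\le Kr\qquad(0<r\le R_0)\tag{1}$$
for all deterministic $\tau$ and $y$. In the notation of [K1] this says $\bar b_{R_0}\le K$. By [K1, Remark 2.1], (1) then holds for all finite stopping times $\tau$ and all $\mathcal F_\tau$-measurable $y$.

For $p,q\in[1,\infty]$, let $\|f\|_{p,q}$ be the mixed norm with exponent $p$ in $x$ and $q$ in $t$. As in [K1], the inner norm is taken in the variable with the larger exponent. Put $\chi=1-\frac d{2p}-\frac1q$.

We study two estimates, for all finite stopping times $\tau$ and Borel $f\ge0$. The *global estimate* is
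$$E_\tau\int_0^\infty e^{-\lambda t}f(t,x_{\tau+t}-x_\tau)\,dt\le N\lambda^{-\chi}\big\|e^{-\nu\sqrt\lambda(|x|+\sqrt t)}f1_{t>0}\big\|_{p,q},\qquad\lambda\ge R_0^{-2}.\tag{G}$$
The *local estimate* is
$$E_\tau\int_\tau^{\tau^R}f(z_t)\,dt\le NR^{2\chi}\|f\|_{p,q},\qquad R\le R_0.\tag{L}$$

### Known results

The classical range, due to Aleksandrov, Krylov and Nazarov, is $d/p+1/q\le1$; see [N] and [K2, Chapter 1]. Fabes and Stroock [FS] discovered that uniform ellipticity allows smaller exponents. Extensions to parabolic equations, and to drifts dominated by Lebesgue or Morrey functions, are in [CKS, K3, K4, DK, JW].

The main estimate of [K1], Theorem 5.8 there, is the following. There are $m_b(d,\delta)\in(0,1]$ and $d_0(d,\delta)<d$ such that, **if $K\le m_b$**, then (G) holds for $d_0/p+1/q\le1$ and $\lambda\ge N(d,\delta)R_0^{-2}$. The value of $m_b$ given by the proof is exponentially small in $d/\delta$. The 2026 monograph [K2] develops this theory further. For processes restricted only by (1), I know of no earlier estimate beyond the classical range without such a smallness condition.

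Without drift, the sharp elliptic exponent was found recently. Pucci's conjecture is proved in [CTW, HW]. For coefficients in $\mathbb S_\delta$ and $d\ge3$, [CTW, Theorem 1.2] gives the maximum estimate for $p>P_d(\delta^{-2})$, where $P_d(\delta^{-2})\in[d/2,d)$ is explicit and optimal. That paper also allows drifts in $L_{2p}$.

### New results

**Theorem 1 (the threshold is 2).**

(a) *Let $K<2$. There are $d_0\in(1,d)$, $N$ and $\nu>0$, depending only on $d,\delta,K$, such that (G) and (L) hold on $\mathcal M(K,R_0)$ whenever $d_0/p+1/q\le1$.*

(b) *There is a process in $\mathcal M(2,1)$, with $a_t=I$, for which (G) is false for all $p,q,N$ and all $\nu>0$. For $q\le p<\infty$ it is false even with $\nu=0$.*

(c) *Let $K>2$ and $p\ge q$. Then (L) holds on $\mathcal M(K,1)$ with a uniform constant if and only if $d/p+1/q\le1$.*

**Theorem 2 (drift of any size).** *There are $c_0\in(0,1/2]$ and $N$, depending only on $d,\delta$, with the following property. For every $K<\infty$, every process in $\mathcal M(K,R_0)$, all $R\le R_0$ and all Borel $g\ge0$,*
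$$E_\tau\int_\tau^{\tau^R}g(x_t)\,dt\le N(1+K)^2R^{2-d/p}\|g\|_{L_p(\mathbb R^d)}\qquad\text{if }\ p\ge d-\frac{c_0}{1+K}.$$
*If $K>2(d-1)$ and $p<d/(1+2(d-1)/K)$, no such estimate holds uniformly on $\mathcal M(K,1)$, even for $a_t=I$.*

Call $(p,q)$ *admissible*, with constant $N_0\ge1$, if every process with $b=0$ satisfies
$$E\int_0^1f(z_t)\,dt\le N_0\|f\|_{p,q}\qquad\text{for all Borel }f\ge0.$$
By Hölder's inequality, $(\kappa p,\kappa q)$ is then admissible with the same constant for every $\kappa\ge1$.

**Theorem 3 (stability of the drift-free exponents).** *Let $(p,q)$ be admissible. There is $N_1=N_1(d,\delta,N_0)\ge1$ such that, if $K\le1/N_1$ and $\kappa>1+N_1K$, then (G) and (L) hold on $\mathcal M(K,R_0)$ for the pair $(\kappa p,\kappa q)$. Here $N=N(d,\delta,N_0,K,\kappa)$ and $\nu=\nu(d,\delta)>0$.*

**Corollary 4.** *In each of the following cases, (G) and (L) hold on $\mathcal M(K,R_0)$ for some $K=K(d,\delta,p,q)>0$:*

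1. *$\delta=1$ and $d/p+2/q<2$;*
2. *$d\ge3$, $q=\infty$ and $p>P_d(\delta^{-2})$.*

Only case 2 of Corollary 4 uses [CTW]. We do not determine the best exponent for a fixed $K>0$, nor the range of (L) at exactly $K=2$.

The main step is a lower bound on exit times. In [K1] it comes from treating the drift as a small perturbation. We argue geometrically instead. Crossing a ball of radius $r$ along a diameter costs $2r$ of drift, so for $K<2$ the path must bend with positive probability at every scale. Its length then grows under refinement of scale. The drift cannot pay for this length, so the diffusion must, and that takes time.

## 2. Preliminaries

Let $|(t,x)|_*=\max(|t|^{1/2},|x|)$, and let $Q_r(z)$ be the open ball in the corresponding metric. For $Q=Q_r(z)$ write $2Q=Q_{2r}(z)$. Note that $|z_{\tau^r}-z_\tau|_*=r$. The *$r$-steps from $\tau$* are the times $\tau_0=\tau$, $\tau_{i+1}=(\tau_i)^r$. They tend to infinity by continuity of the paths.

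### 2.1 Quoted results

**(F1)** [K1, Theorem 3.1]. For stopping times $\tau\le\theta$,
$$E_\tau\int_\tau^\theta f(z_t)\,dt\le N(d,\delta)\big(E_\tau(\theta-\tau)+(E_\tau V(\tau,\theta))^2\big)^{d/(2d+2)}\|f\|_{L_{d+1}}.$$
In particular, all occupation measures below are absolutely continuous.

**(F2)** [FS], or [K1, Theorem 5.8] with $b=0$. Some pair $(d_*,\infty)$ with $d_*<d$ is admissible, with $d_*$ and $N_0$ depending only on $d,\delta$.

**(F3)** Gehring's lemma ([GS, Proposition 1.3], [BB, Chapter 3]). Let $s>1$, and let $g\ge0$ be locally integrable with
$$\Big(|Q|^{-1}\int_Qg^s\Big)^{1/s}\le C|2Q|^{-1}\int_{2Q}g\qquad\text{for all balls }Q.$$
Then $\|g\|_{L_{s_1}(Q_1(0))}\le C_1\|g\|_{L_s(Q_2(0))}$, where $s_1>s$ and $C_1$ depend only on $d,s,C$.

**(F4)** Evans–Krylov theory [K5, Chapters 5–6]. Let $\mathcal P(M)=\max_{a\in\mathbb S_\delta}\operatorname{tr}(aM)$. For $f\in C_0^\infty(\mathbb R^{d+1})$, the equation
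$$\partial_tu+\mathcal P(D^2u)+f=0$$
has a bounded solution $u_f\in C^{1,2}(\mathbb R^{d+1})$ that vanishes for large $t$. Every $C^{1,2}$ solution $v$ of the homogeneous equation in $Q_r(z)$ satisfies
$$\sup_{Q_{r/2}(z)}(|\partial_tv|+|D^2v|)\le N(d,\delta)r^{-2}\sup_{Q_r(z)}|v|.$$

### 2.2 Dyadic norms

Fix $(p,q)$ and write $\|\cdot\|=\|\cdot\|_{p,q}$. Let $r_j=2^{-j}$, and let $\mathcal D_j$ be the standard tiling of $\mathbb R^{d+1}$ by translates of the box $[0,r_j^2)\times[0,r_j)^d$. Let $\mathcal S_j$ be the set of finite nonnegative combinations of indicators of these boxes. For a finite measure $\pi$, put
$$[\pi]_j=\sup\Big\{\int f\,d\pi:\ f\in\mathcal S_j,\ \|f\|\le1\Big\}<\infty.$$

For bounded, compactly supported $f\ge0$, define $A_jf=\sum_{C\in\mathcal D_j}1_C\|f1_C\|/\|1_C\|$. Then
$$\|A_jf\|\le\|f\|.\tag{2}$$
Indeed, let $\alpha\le\beta$ be the outer and inner exponents. Write boxes as $I\times J$, with $I$ in the outer variable, and let $\phi_J$ be the inner norm of $f$ over $J$. Minkowski's inequality gives
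$$\big\|(\|\phi_J\|_{L_\alpha(I)})_J\big\|_{\ell_\beta}\le\big\|\,\|(\phi_J)_J\|_{\ell_\beta}\big\|_{L_\alpha(I)}.$$
Taking the $\ell_\alpha$ norm over $I$ gives (2).

The box average $\Pi_jf$ is at most $A_jf$, by Hölder's inequality. If $\pi$ is absolutely continuous, then $\int\Pi_jf\,d\pi\to\int f\,d\pi$, and therefore
$$\int f\,d\pi\le\|f\|\sup_j[\pi]_j.\tag{3}$$
By monotone convergence, (3) holds for all Borel $f\ge0$.

For $g\in\mathcal S_j$, let $g^*\in\mathcal S_j$ be the sum of the translates of $g$ by $(i_0r_j^2,i_1r_j,\dots,i_dr_j)$, over integers $|i_l|\le9d$. Then $\|g^*\|\le N(d)\|g\|$. Also, $g^*(z)$ is at least the sum of the values of $g$ on all boxes of $\mathcal D_j$ that meet $Q_{3\sqrt d\,r_j}(z)$.

### 2.3 Normalization

Take a process in $\mathcal M(K,R_0)$, a radius $R\le R_0$ and an event $A\in\mathcal F_\tau$ of positive probability. Under $P(\cdot\mid A)$, the process $R^{-1}(x_{\tau+R^2t}-x_\tau)$ belongs to $\mathcal M(K,1)$.

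For a process in $\mathcal M(K,1)$, put
$$T=1\wedge\inf\{t:|x_t|\ge1\}$$
and replace $b_t$ by $b_t1_{t<T}$. This preserves (1) and does not change the path up to time $T$. The new process satisfies $E_tV(t,\infty)\le K$: on $\{t<T\}$, use (1) with $r=1$ and $y=-x_t$. Hence it satisfies (1) for all $r>0$. We call such a process *normalized*.

To prove (L), it suffices to prove
$$E\int_0^Tf(z_t)\,dt\le N\|f\|_{p,q}\qquad\text{for all normalized processes.}\tag{4}$$
Indeed, rescaling gives (L) with $f(z_t-z_\tau)$ in place of $f(z_t)$, for each fixed $f$. Take a regular conditional distribution of the path given $\mathcal F_\tau$. Apply this bound and (F1) to the countably many dyadic step functions with rational values. By (3), the bound then holds almost surely for all $f$ simultaneously, so $f$ may be translated by $z_\tau$.

For a normalized process, define
$$G(\Gamma)=E\int_0^\infty1_\Gamma(z_t)\,dt,\qquad\mu(\Gamma)=E\int_0^T|b_t|1_\Gamma(z_t)\,dt.$$
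We also write $G$ for the density of $G$. The measure $\mu$ is concentrated on $[0,1)\times B_1$ and has mass at most $K$.

### 2.4 Interpolation

The following observation goes back to [N]. For a given process, the best constant in (4) is the dual mixed norm of the occupation density up to time $T$. For a fixed order of integration, this norm is log-convex in $(1/p,1/q)$ by Hölder's inequality.

Hence the set of points $(1/p,1/q)$ where (4) holds with a given $N\ge1$ has convex intersection with each of the regions $p\ge q$ and $p\le q$. This set trivially contains $(0,0)$ and $(0,1)$.

## 3. Exit times when $K<2$

In this section the process belongs to $\mathcal M(K,R_0)$ with $K<2$. The principle that a scarcity of straight runs forces length to grow under refinement is due to Aizenman and Burchard [AB], in a different setting. Put
$$\eta=\frac{2-K}8,\qquad m=\Big\lceil\frac{14}{2-K}\Big\rceil,\qquad n=2m+1.$$

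**Lemma 5.** *If $(m+3)r\le R_0$, the $r$-steps from $\tau$ satisfy*
$$E_\tau|z_{\tau_n}-z_\tau|_*\le(n-\eta/n)r.$$

*Proof.* By scaling, let $r=1$. Write $x_{\tau_1}-x_\tau=se$, where $0\le s\le1$ and $e$ is an $\mathcal F_{\tau_1}$-measurable unit vector. Put $S_i=x_{\tau_{i+1}}-x_{\tau_1}$ for $0\le i\le2m$. Since $|S_{i+1}-S_i|\le1$, the sequence $i-e\cdot S_i$ is nondecreasing.

Let $A=\{e\cdot S_{2m}\ge2m-1\}$. On $A$ we have $e\cdot S_i\ge i-1$ for all $i\le2m$, so
$$|S_i-me|^2\le i^2-2m(i-1)+m^2=(m-i)^2+2m\le(m+1)^2.$$
Thus, on $A$, we have $|x_t-x_{\tau_1}-me|\le m+2$ for $\tau_1\le t\le\tau_n$. Also $\tau_n-\tau_1\le2m<(m+3)^2$. Hence the stopping time
$$\zeta=\tau_n\wedge(\tau_1)^{m+3,\,me}$$
equals $\tau_n$ on $A$. In all cases $|x_\zeta-x_{\tau_1}-me|\le m+3$, so $e\cdot(x_\zeta-x_{\tau_1})\ge-3$.

Let $\pi=P(A^c\mid\mathcal F_{\tau_1})$. The martingale part of $x_\zeta-x_{\tau_1}$ has conditional mean zero, so (1) gives
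$$(2m-1)(1-\pi)-3\pi\le E_{\tau_1}e\cdot(x_\zeta-x_{\tau_1})\le K(m+3).$$
Therefore $(2m+2)\pi\ge(2-K)m-7\ge(2-K)m/2$, and so $\pi\ge\eta$.

On $A^c$,
$$|x_{\tau_n}-x_\tau|^2=|se+S_{2m}|^2\le1+2(2m-1)+4m^2=n^2-2.$$
Also $\tau_n-\tau\le n\le n^2-2$. Hence $|z_{\tau_n}-z_\tau|_*\le n-1/n$ on $A^c$. On $A$ this distance is at most $n$. ∎

**Proposition 6.** *There is $c=c(d,\delta,K)\in(0,1]$ such that*
$$E_\tau(\tau^R-\tau)\ge cR^2\qquad\text{for all }R\le R_0.$$

*Proof.* Choose $\Lambda=\Lambda(K)>2n$ so large that
$$\frac{\Lambda-2n}{1-\eta n^{-2}}\ge\Lambda+1.$$
Fix $h>0$ and define the additive cost $W(s,t)=V(s,t)+(t-s)/h$. Let $F(r)$ be the largest constant such that $E_\tau W(\tau,\tau^r)\ge F(r)$ almost surely for every finite stopping time $\tau$. We claim that
$$F(\Lambda r)\ge(\Lambda+1)F(r)\qquad\text{if }\Lambda r\le R_0.\tag{5}$$

Take the $r$-steps from $\tau$. Put $\beta_j=\tau_{jn}$, $\theta=\tau^{(\Lambda-n)r}$ and $J=\#\{j\ge0:\beta_j<\theta\}$. Since $\theta\in(\beta_{J-1},\beta_J]$, the triangle inequality gives
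$$(\Lambda-n)r=|z_\theta-z_\tau|_*\le nr+\sum_{j\ge0}1_{\beta_j<\theta}|z_{\beta_{j+1}}-z_{\beta_j}|_*.$$
The event $\{\beta_j<\theta\}$ belongs to $\mathcal F_{\beta_j}$. By Lemma 5,
$$\Lambda-2n\le(n-\eta/n)E_\tau J.$$

If $\beta_j<\theta$, then $\beta_{j+1}\le\tau^{\Lambda r}$. Each block $[\beta_j,\beta_{j+1}]$ has conditional expected cost at least $nF(r)$. Therefore
$$E_\tau W(\tau,\tau^{\Lambda r})\ge nF(r)E_\tau J\ge(\Lambda+1)F(r),$$
which proves (5).

Next put $N_*=1+2d/\delta$. By Itô's formula,
$$h^2\le E_\tau\big(|x_{\tau^h}-x_\tau|^2+\tau^h-\tau\big)\le2hE_\tau V(\tau,\tau^h)+N_*E_\tau(\tau^h-\tau).$$
Hence $F(h)\ge h/N_*$.

Choose $k$ with $(1+1/\Lambda)^k\ge3N_*$, and take $h=\Lambda^{-k}R$. Iterating (5) and using (1), we get
$$3R\le F(R)\le KR+h^{-1}E_\tau(\tau^R-\tau).$$
The proposition follows with $c=\Lambda^{-k}$. ∎

**Lemma 7.** *Let $K<2$.*

(i) *If (L) holds on $\mathcal M(K,1)$ with constant $N$, then (G) holds on $\mathcal M(K,R_0)$ with $\nu=c/8$ and a constant depending only on $N$ and $c$.*

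(ii) *For a normalized process and any ball $Q=Q_r(z)$,*
$$\mu(Q)\le\frac{3K}{c^2r}G(2Q),\qquad\|G\|_{L_{(d+1)/d}(Q)}\le N(d,\delta,K)\,r^{-\frac{d+2}{d+1}}G(2Q).\tag{6}$$

*Proof.* (i) By rescaling, assume $\tau=0$ and $\lambda=R_0=1$. We may assume $f=0$ for $t\le0$. Take the $1$-steps from $0$. Since $e^{-s}\le1-s/2$ on $[0,1]$, Proposition 6 gives $Ee^{-\tau_i}\le e^{-ci/2}$.

For $t<\tau_{i+1}$ we have $z_t\in Q_{i+1}(0)$, and $|x|+\sqrt{|t|}\le2(i+1)$ on this ball. Applying (L) on each step,
$$E\int_0^\infty e^{-t}f(z_t)\,dt\le N\sum_{i\ge0}e^{-ci/2+2\nu(i+1)}\big\|e^{-\nu(|x|+\sqrt t)}f\big\|_{p,q}.$$
The series converges for $\nu=c/8$.

(ii) Let $\sigma$ be the first time $z_t$ hits $\overline Q$, and let $\pi=P(\sigma<\infty)$. We work on $\{\sigma<\infty\}$, where $\sigma$ is bounded. For $\sigma\le t<\sigma^r$ we have $z_t\in2Q$. Hence
$$G(2Q)\ge cr^2\pi.$$

All visits to $Q$ occur during $[\sigma,\sigma+2r^2]$. Let $J$ be the number of $r$-steps from $\sigma$ that begin before $\sigma+2r^2$. Their total duration is at most $3r^2$, so $E_\sigma J\le3/c$ by Proposition 6. By (1),
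$$E_\sigma V(\sigma,\sigma+2r^2)\le3Kr/c.$$
Thus $\mu(Q)\le3Kr\pi/c$. By (F1) and duality, $\|G\|_{L_{(d+1)/d}(Q)}\le Nr^{d/(d+1)}\pi$. Substituting the bound for $\pi$ gives (6). ∎

## 4. An estimate valid for every $K$

Fix an admissible pair $(p,q)$. In this section $N$ depends only on $d,\delta,N_0$.

For $0\le f\in C_0^\infty$, the solution in (F4) has the usual representation
$$u_f(z)=\sup E\int_0^\infty f(z+z_t)\,dt,$$
where the supremum is over processes with $b=0$. Itô's formula gives the inequality "$\ge$". For the converse, use a partition of unity to construct a smooth $\mathbb S_\delta$-valued $a(t,x)$ with $\operatorname{tr}(aD^2u_f)\ge\mathcal P(D^2u_f)-\varepsilon$. Apply Itô's formula to the corresponding diffusion and let $\varepsilon\to0$.

Consequently $0\le u_f-u_g\le u_{f-g}$ whenever $0\le g\le f$. If $f$ vanishes outside a time slab of length $s$, then admissibility, scaling and conditioning as in §2.3 give
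$$0\le u_f\le N_0s^\chi\|f\|.\tag{7}$$

The next lemma uses Caffarelli's perturbation method [CC]. It is a mixed-norm parabolic form of the gradient potential estimate of [DKM].

**Lemma 8.** *Let $0\le f\in C_0^\infty$, $u=u_f$ and $\omega_j(z)=r_j^{2\chi-1}\|f1_{Q_{2r_j}(z)}\|$. Then*
$$|Du(z)|\le N\sup|u|+N\sum_{j\ge0}\omega_j(z).$$

*Proof.* All balls are centered at $z$. Let $\ell_j$ be an affine function of $x$ that minimizes $\sup_{Q_{r_j}}|u-\ell|$, and write the minimum as $r_je_j$.

Choose $\zeta\in C_0^\infty(Q_{2r_j})$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{r_j}$. Put $v=u_{f(1-\zeta)}$. By (7),
$$|u-v|\le u_{f\zeta}\le Nr_j\omega_j.$$
In $Q_{r_j}$, the function $v-\ell_j$ solves the homogeneous equation and is bounded by $r_j(e_j+N\omega_j)$.

Let $l\ge1$. By (F4) and Taylor's formula, $v$ differs on $Q_{r_{j+l}}$ from an affine function of $x$ by at most $N4^{-l}r_j(e_j+\omega_j)$. Hence
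$$e_{j+l}\le N2^{-l}e_j+N2^l\omega_j.$$
Fix $l$ so that $N2^{-l}\le1/2$. Summing gives $\sum_ie_{il}\le2e_0+N\sum_j\omega_j$.

Finally, $e_0+|D\ell_0|\le3\sup|u|$ and
$$|D\ell_{(i+1)l}-D\ell_{il}|\le N(e_{il}+e_{(i+1)l}).$$
Since $u\in C^{1,2}$, we have $D\ell_j\to Du(z)$. Summing over $i$ proves the lemma. ∎

Let $\widehat G$ be the restriction of $G$ to $\{0\le t<6d\}$.

**Proposition 9.** *For every $K$, every normalized process and every $k\ge0$,*
$$[\widehat G]_k\le N(1+K)+N\sum_{j=0}^kr_j[\mu]_j.\tag{8}$$

*Proof.* Take $f\in\mathcal S_k$ with $\|f\|\le1$. We may assume that $f$ vanishes outside $\{0\le t<6d\}$. Take $\tilde f\in C_0^\infty$ with $0\le\tilde f\le f$, and put $u=u_{\tilde f}$. By (7), $0\le u\le N$.

For $C\in\mathcal D_j$ we have $\|1_C\|=r_j^{2-2\chi}$. Thus the quantities of Lemma 8 for $\tilde f$ satisfy
$$\omega_j\le r_j(A_jf)^*\quad(j\le k),\qquad\omega_j\le Nr_j(A_kf)^*\quad(j>k).$$
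The second bound uses $A_kf=f$. Therefore
$$|Du|\le N+N\sum_{j=0}^kr_j(A_jf)^*.$$

Since $\partial_tu+\operatorname{tr}(a_tD^2u)\le-\tilde f$, Itô's formula and (2) give
$$\int\tilde f\,dG\le u(0)+\int|Du|\,d\mu\le N(1+K)+N\sum_{j=0}^kr_j[\mu]_j.$$
Now let $\tilde f$ increase to $f$ almost everywhere. ∎

By (3), a uniform bound on $\sum_jr_j[\mu]_j$ implies (4), and hence (L).

## 5. The estimates in Theorems 1 and 2

We first show that the drift cannot concentrate near a point in space. The argument is a weighted form of Widman's hole-filling method [W].

**Lemma 10.** *There is $c_1=c_1(d,\delta)>0$ such that, for $0<\gamma\le c_1/(1+K)$, every normalized process satisfies*
$$\mu(\mathbb R\times B_{r_k}(y))\le4(1+K)r_k^\gamma\qquad(k\ge0,\ y\in\mathbb R^d).$$

*Proof.* We may assume $|y|\le2$. Put $\xi_t=|x_t-y|$ and
$$M(\rho)=E\int_0^T|b_t|1_{\xi_t<\rho}\,dt,\qquad H(\rho)=E\int_0^T1_{\xi_t<\rho}\,dt.$$
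In this proof $N=N(d,\delta)$.

*Step 1.* We show that
$$M(\rho)\le NK\big(\rho+\rho^{-1}H(2\rho)+M(2\rho)-M(\rho)\big).\tag{9}$$
Starting from $\theta_0=0$, define
$$\sigma_i=\inf\{t\ge\theta_{i-1}:\xi_t\le\rho\},\qquad\theta_i=(\sigma_i+4\rho^2)\wedge\inf\{t\ge\sigma_i:\xi_t\ge2\rho\}.$$
Let $J=\#\{i\ge1:\sigma_i<T\}$, which is finite by continuity. The intervals $[\sigma_i,\theta_i]$ cover $\{t:\xi_t<\rho\}$. So (1) gives $M(\rho)\le2K\rho\,EJ$.

Let $\psi(x)=\rho^{-3}(|x-y|-\rho)_+^3$. Then $\psi(x_{\sigma_i})=0$. Moreover, either $\psi(x_{\theta_i})=1$ or $\theta_i-\sigma_i=4\rho^2$. At most one of the $J$ intervals ends after $T$, so
$$J-1\le\sum_{i:\,\sigma_i<T}\Big(\psi(x_{\theta_i\wedge T})-\psi(x_{\sigma_i})+\frac{\theta_i\wedge T-\sigma_i}{4\rho^2}\Big).$$
In $B_{2\rho}(y)$ we have $|D^2\psi|\le N\rho^{-2}$ and $|D\psi|\le3\rho^{-1}1_{|x-y|\ge\rho}$. Itô's formula yields
$$EJ\le1+N\rho^{-2}H(2\rho)+3\rho^{-1}\big(M(2\rho)-M(\rho)\big).$$
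This proves (9).

*Step 2.* Let $\gamma\le\delta^2/2$ and $v(x)=(|x-y|^2+r_k^2)^{1/2}$. Put
$$I=E\int_0^T|b_t|v(x_t)^{-\gamma}\,dt\le Kr_k^{-\gamma}<\infty.$$
For $a\in\mathbb S_\delta$, since $|Dv|\le1$ and $d\ge2$,
$$\begin{aligned}\operatorname{tr}(aD^2v^{1-\gamma})&=(1-\gamma)v^{-1-\gamma}\big(\operatorname{tr}a-(1+\gamma)\langle aDv,Dv\rangle\big)\\&\ge(1-\gamma)v^{-1-\gamma}\big((d-1)\delta-\gamma/\delta\big)\ge\tfrac\delta4v^{-1-\gamma}.\end{aligned}$$
Also $|Dv^{1-\gamma}|\le v^{-\gamma}$, and $v\le4$ on $\overline B_1$. Itô's formula gives
$$E\int_0^Tv(x_t)^{-1-\gamma}\,dt\le N(1+I).\tag{10}$$

*Step 3.* Write $\xi=|x-y|$. If $j\le k$ and $\xi<2r_j$, then $v\le3r_j$. Hence
$$\sum_{j=0}^kr_j^{-1-\gamma}1_{\xi<2r_j}\le Nv^{-1-\gamma},\qquad\sum_{j=0}^kr_j^{-\gamma}1_{r_j\le\xi<2r_j}\le3v^{-\gamma}.$$
Multiply (9), with $\rho=r_j$, by $r_j^{-\gamma}$, sum over $j$, and use (10). This gives
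$$\sum_{j=0}^kr_j^{-\gamma}M(r_j)\le NK(1+I).$$

On the other hand,
$$v^{-\gamma}\le1+\gamma\sum_{j=0}^kr_j^{-\gamma}1_{\xi<r_j}.$$
This is clear for $\xi\ge1$. For $\xi<1$, let $l$ be the largest $j\le k$ with $\xi<r_j$. Then $v\ge r_{l+1}$, the sum equals $(r_{l+1}^{-\gamma}-1)/(2^\gamma-1)$, and $2^\gamma-1\le\gamma$.

Combining the last two displays, $I\le K+\gamma NK(1+I)$. For small $c_1$ we have $\gamma NK\le1/2$, so $I\le2K+1$. Finally, $M(r_k)\le2r_k^\gamma I$. ∎

**Proof of the estimate in Theorem 2.** Decrease $c_1$ so that $c_1\le\min(1,d-d_*)$. Put
$$c_0=c_1/2,\qquad\gamma=\frac{c_1}{1+K},\qquad p=d-\gamma/2.$$
By (F2), the pair $(p,\infty)$ is admissible with $N_0=N_0(d,\delta)$.

Let $f\in\mathcal S_j$ with $\|f\|_{p,\infty}\le1$. The function $\bar f(x)=\sup_tf(t,x)$ is constant on dyadic cubes of side $r_j$, and $\|\bar f\|_{L_p}\le1$. Each cube is covered by $N(d)$ balls of radius $r_j$. By Lemma 10,
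$$\int\bar f^{\,p}\,d\mu\le N(1+K)r_j^{\gamma-d}.$$
Hölder's inequality now gives
$$r_j[\mu]_j\le N(1+K)r_j^{1-(d-\gamma)/p}\le N(1+K)r_j^{\gamma/(2d)}.$$
The sum over $j$ is at most $N(1+K)^2$. Proposition 9 therefore proves (4) for $(p,\infty)$ with this constant. Larger $p$ follow from §2.4. ∎

**Proof of Theorem 1(a).** Consider a normalized process. We use the Fabes–Stroock argument, as in [K1]. The second inequality in (6) is the hypothesis of (F3) with $s=(d+1)/d$. Hence, for some $s_1>s$,
$$\|G\|_{L_{s_1}(Q_1(0))}\le NG(Q_4(0))\le16N.$$
Thus (4) holds for $p=q=p_1$, where $p_1=s_1/(s_1-1)<d+1$. Put
$$d_0=\max\Big(p_1-1,\ d-\frac{c_0}{1+K}\Big)\in(1,d).$$
By Theorem 2 and §2.4, (4) holds when $(1/p,1/q)$ is one of
$$(0,0),\qquad(0,1),\qquad\Big(\frac1{d_0+1},\frac1{d_0+1}\Big),\qquad\Big(\frac1{d_0},0\Big).$$
By §2.4 again, it holds on the whole triangle $d_0/p+1/q\le1$. This gives (L), and Lemma 7(i) gives (G). ∎

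## 6. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Take a normalized process with $K\le1$. In Section 3 we may then use $c=c(d,\delta,1)$.

Let $C\in\mathcal D_j$ have center $z_C$ and satisfy $\mu(C)>0$. Then $C\subset Q:=Q_{\sqrt d\,r_j}(z_C)$ and $2Q\subset\{t<6d\}$. By (6), $\mu(C)\le NKr_j^{-1}\widehat G(2Q)$. Summing over boxes, we get $\int g\,d\mu\le NKr_j^{-1}\int g^*\,d\widehat G$ for $g\in\mathcal S_j$. Thus
$$r_j[\mu]_j\le NK[\widehat G]_j.\tag{11}$$

By (8) and (11), there is $N_2=N_2(d,\delta,N_0)\ge1$ such that
$$[\widehat G]_k\le N_2+N_2K\sum_{j=0}^k[\widehat G]_j.$$
Put $N_1=3N_2$ and assume $K\le1/N_1$. Absorbing the term $j=k$ and using induction, we obtain
$$[\widehat G]_k\le2N_2(1+2N_2K)^k\le2N_2r_k^{-N_1K}.$$
Hence $[\mu]_j\le Nr_j^{-1-N_1K}$ by (11).

Let $[\mu]_j'$ be the corresponding quantity for the admissible pair $(\kappa p,\kappa q)$. The mass of $\mu$ is at most $1$, and $\|f^\kappa\|_{p,q}=\|f\|_{\kappa p,\kappa q}^\kappa$. Hölder's inequality therefore gives $[\mu]_j'\le[\mu]_j^{1/\kappa}$, so
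$$r_j[\mu]_j'\le Nr_j^{1-(1+N_1K)/\kappa}.$$
This is summable when $\kappa>1+N_1K$. Proposition 9, applied to $(\kappa p,\kappa q)$, gives (L). Lemma 7(i) gives (G). ∎

**Proof of Corollary 4.** Every pair in either range equals $(\kappa p,\kappa q)$ for some $\kappa>1$ and some $(p,q)$ in the same range. By Theorem 3, it suffices to check admissibility.

In case 1, a drift-free process is $\sqrt2$ times a Brownian motion. Its density at time $t$ has $L_{p'}$ norm at most $Nt^{-d/(2p)}$, which belongs to $L_{q'}(0,1)$. By Minkowski's inequality, the $L_q(dt;L_p(dx))$ norm is at most $\|\cdot\|_{p,q}$. Admissibility follows.

In case 2 we may assume $p<\infty$. For smooth $g\ge0$, let $u\in C^2(B_1)\cap C(\overline B_1)$ solve $\mathcal P(D^2u)=-g$ with zero boundary values [CC]. Then $\operatorname{tr}(aD^2u)=-g$ for a measurable $\mathbb S_\delta$-valued $a(x)$. For such equations, [CTW, Theorem 1.2] states that $\sup u\le N(d,\delta,p)\|g\|_{L_p(B_1)}$.

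By Itô's formula, every drift-free process satisfies $E\int_0^Tg(x_t)\,dt\le N\|g\|_{L_p}$. This extends to Borel $g\ge0$ and gives (4) for $K=0$ and the pair $(p,\infty)$. Lemma 7(i) gives admissibility. ∎

## 7. Sharpness

In all examples $\Sigma_t=\sqrt2\,I$, so that $a_t=I\in\mathbb S_\delta$.

### 7.1 A fast-moving trap

For $0<r<1$, put $L=2d/r$ and take $U\ge2L$. Define
$$dY_t=\sqrt2\,dw_t-\frac{LY_t}{\max(|Y_t|,r)}\,dt,\qquad Y_0=0,\qquad x_t=Y_t+Ute_1.$$
The drift of $|Y_t|^2$ is at most $2d-4d\,1_{|Y_t|\ge r}$. Hence, for every bounded stopping time $S$,
$$E\int_0^S1_{|Y_t|<r}\,dt\ge\tfrac12ES.\tag{12}$$

The drift of $x_t$ satisfies $|b-Ue_1|\le L$. Therefore $U/2\le b^1\le|b|\le2U$, and
$$|b|\le b^1+\frac{L^2}{2b^1}\le\Big(1+\frac{2L^2}{U^2}\Big)b^1.$$

Let $\phi(s)=s+e^{-2Us}/(2U)$. It is increasing for $s\ge0$, and $\phi''+b^1\phi'\ge b^1$. Consider a ball of radius $\rho\le1$ that contains $x_t$. Apply Itô's formula to $\phi$ of the first coordinate, measured from the leftmost point of the ball. This gives
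$$E_t\int_t^{t^{\rho,y}}b^1_s\,ds\le\phi(2\rho)-\phi(0)=2\rho-\frac{1-e^{-4U\rho}}{2U}\le2\rho\Big(1-\frac1{8U}\Big).$$
The last step uses $1-e^{-4U\rho}\ge\rho(1-e^{-4U})\ge\rho/2$. Thus the process belongs to $\mathcal M(K',1)$ with
$$K'=2\Big(1+\frac{2L^2}{U^2}\Big)\Big(1-\frac1{8U}\Big).\tag{13}$$

**Proof of Theorem 1(b).** Take $U=16L^2=64d^2r^{-2}$. Then $K'\le2$ by (13). Let
$$\Gamma_r=\{(t,x):1/4<t<1,\ |x-Ute_1|<r\}.$$
By (12) with $S=1$,
$$E\int_0^\infty e^{-t}1_{\Gamma_r}(z_t)\,dt\ge\frac1{4e}.$$
On $\Gamma_r$ we have $U/8\le|x|\le2U$. Hence, for all $p,q$,
$$\|e^{-\nu|x|}1_{\Gamma_r}\|_{p,q}\le N(d)U^de^{-\nu U/8}.$$
For $q\le p<\infty$ we also have $\|1_{\Gamma_r}\|_{p,q}\le N(d)r^{d/p}$.

Now choose $r$ at time $0$, independently of $w$, with $P(r=2^{-n^2})=2^{-n}$ for $n\ge1$. Since $r$ is $\mathcal F_0$-measurable, the resulting process belongs to $\mathcal M(2,1)$. In (G), take $\tau=0$, $\lambda=1$, and let $f$ be the indicator of $\Gamma_{2^{-n^2}}$. The left side is at least $2^{-n}/(4e)$. In each of the asserted cases the right side is $o(2^{-n})$. ∎

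**Proof of Theorem 1(c).** Sufficiency follows from (F1) and §2.4.

For necessity, fix $M\ge2$ with $2(1+2M^{-2})\le K$, and take $U=ML$. By (13), the process belongs to $\mathcal M(K,1)$. Let $S=T\wedge U^{-1}$. Then
$$P(T\le U^{-1})\le E|x_S|^2\le(2d+4U)ES,\qquad P(T>U^{-1})\le U\,ES.$$
Adding these gives $ES\ge1/(6U)$.

Let $\Gamma=\{0<t<U^{-1},\ |x-Ute_1|<r\}$. By (12), and since $p\ge q$,
$$E\int_0^T1_\Gamma(z_t)\,dt\ge\frac r{24dM},\qquad\|1_\Gamma\|_{p,q}\le N(d)r^{d/p+1/q}.$$
Letting $r\to0$ shows that (L) requires $d/p+1/q\le1$. ∎

### 7.2 Sharpness in Theorem 2

Let $\varepsilon=2(d-1)/K\in(0,1)$ and $0<r<1$. Consider the diffusion started at $0$ with generator $\mathcal L=\Delta+b\cdot D$, where
$$b(x)=-\frac{(d-1-\varepsilon)x}{\max(|x|,r)^2}.$$
The drift is bounded and Lipschitz. By Girsanov's theorem, the process does not visit $0$ at positive times. We have
$$\mathcal L|x|\ge\frac\varepsilon{|x|}\ge\frac{\varepsilon|b(x)|}{d-1}.$$
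The oscillation of $|x|$ on a ball of radius $\rho$ is at most $2\rho$. Itô's formula therefore gives (1) with constant $2(d-1)/\varepsilon=K$.

Define the $C^{1,1}$ function
$$\varphi(x)=\begin{cases}|x|^{1-\varepsilon},&|x|\ge r,\\[2pt]\frac12r^{1-\varepsilon}\big(1+\varepsilon+(1-\varepsilon)|x|^2/r^2\big),&|x|<r.\end{cases}$$
Then $\mathcal L\varphi\le d\,r^{-1-\varepsilon}1_{B_r}$ almost everywhere, and $\varphi\ge|x|^{1-\varepsilon}\ge|x|^2$ on $\overline B_1$.

Since $\mathcal L|x|^2\ge2$, we have $E|x_T|^2\ge2ET$. Together with $|x_T|^2+T\ge1$, this gives $E|x_T|^2\ge2/3$. Itô's formula applies to $\varphi$ by mollification, because the occupation measure is absolutely continuous. It yields
$$E\int_0^T1_{B_r}(x_t)\,dt\ge d^{-1}r^{1+\varepsilon}\big(\tfrac23-r^{1-\varepsilon}\big).$$
As $r\to0$, a uniform bound by $Nr^{d/p}$ forces $p\ge d/(1+\varepsilon)$. This completes the proof of Theorem 2. ∎
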